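# G-BSDEs for arbitrary degenerate G, with sharp integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness for BSDEs driven by $G$-Brownian motion, in Peng's function spaces, for every monotone sublinear $G$. This removes the block-diagonal hypothesis of Hu, Ji and Li. We also determine exactly which Orlicz moments of the data guarantee an $L^p$-solution. In particular, Doob's $L^p$ inequality fails for every nonlinear $G$. Existence is proved by a minimax argument and a splitting scheme, without PDE estimates.

## 1. Introduction

Every monotone sublinear function on the symmetric $d\times d$ matrices has the form
$$G(A)=\tfrac12\max_{\gamma\in\Sigma}\operatorname{tr}(\gamma A),$$
where $\Sigma$ is a nonempty compact convex set of nonnegative matrices. Let $B$ be a $G$-Brownian motion and put $a_t=d\langle B\rangle_t/dt$. We study
$$Y_t=\xi+\int_t^TF(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s-(K_T-K_t),\tag{1}$$
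where $K$ is a nonincreasing $G$-martingale. The usual $G$-BSDE is the case $F=f+\sum_{i,j} g_{ij}a^{ij}$.

**Previous results.**

* For non-degenerate $G$, the case $F=0$ is due to Soner, Touzi and Zhang [12] and Song [14]. Hu, Ji, Peng and Song [6] treated Lipschitz $f,g_{ij}$.
* The best result I know for degenerate $G$ is that of Hu, Ji and Li [5, Theorems 3.11 and 3.13]. It requires
$$\Sigma=\{\operatorname{diag}(\gamma',s_{d'+1},\dots,s_d):\gamma'\in\Sigma',\ 0\le s_l\le\bar\sigma_l^2\},\tag{2}$$
with $\Sigma'$ uniformly positive definite.
* Second order BSDEs, developed in [13], were extended by Possamaï, Tan and Zhou [11] to degenerate volatility and measurable data. That theory gives measurable solutions. It does not show that $Z$ is a limit of simple processes uniformly over all the laws, which is the difficulty identified in [5, §1].
* Both [5] and [6] obtain $L^p$-solutions from data in $L^{\bar p}$ with $\bar p>p$. The loss comes from the maximal inequality of [12, 14].

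**What is new.** Theorem 1 solves (1) for every $\Sigma$, allows nonlinear dependence of $F$ on $a$, and gives estimates with no loss of exponent in Choquet norms. It covers, for example, $\Sigma=\{0\le\gamma\le I\}$ and $G=\frac12\lambda_{\max}$ in dimension $d\geq2$. To my knowledge it is new even for $F=0$. Theorem 2 gives the exact integrability threshold, and is new also for non-degenerate $G$. Theorem 3 shows that our Lipschitz condition is necessary for generators of the form $b(a_t)\cdot z$.

## 2. Setting and results

### 2.1 The G-expectation

Let $\Omega=C_0([0,T];\mathbb R^d)$, with canonical process $B$ and raw filtration $(\mathcal F_t)$. Let $\mathcal P$ be the set of laws under which $B$ is a martingale whose bracket is absolutely continuous with density in $\Sigma$. Put
$$\hat E[X]=\sup_{P\in\mathcal P}E_P[X],\qquad c(A)=\sup_{P\in\mathcal P}P(A),\qquad \|X\|_p=\hat E[|X|^p]^{1/p}.$$
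"Quasi-surely" (q.s.) means $P$-a.s. for every $P\in\mathcal P$. Besides classical stochastic calculus, we use two published results.

**(F1)** ([1], [2, Remark 3.6], [8, §3].) The convex set $\mathcal P$ is weakly compact, and $\hat E$ extends Peng's $G$-expectation.

**(F2)** ([8, Theorem 2.3 and Proposition 3.1].) Write $(\omega\otimes_t\omega')_s=\omega_{s\wedge t}+\omega'_{(s-t)^+}$. For upper semianalytic $X$, in particular for Borel $X$, set
$$\hat E_t[X](\omega)=\sup_{P\in\mathcal P}E_P[X(\omega\otimes_tB)].$$
This extends Peng's conditional expectation. For stopping times $\sigma\le\tau\le T$, the function $\hat E_\tau[X]$ is upper semianalytic and $\hat E_\sigma[\hat E_\tau[X]]=\hat E_\sigma[X]$. Moreover, for $P\in\mathcal P$,
$$\hat E_t[X]=\operatorname*{ess\,sup}_{Q\in\mathcal P(t,P)}E_Q[X\mid\mathcal F_t]\quad P\text{-a.s.},\tag{3}$$
where $\mathcal P(t,P)=\{Q\in\mathcal P:Q=P\text{ on }\mathcal F_t\}$.

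We fix a version of $a$. For $t>0$, let $a_t$ be the entrywise $\limsup_n\limsup_m$ of $n\sum\Delta B\,\Delta B^\top$, summed over the partition of $[t-1/n,t]$ into $2^m$ equal parts. At $t=0$, and whenever this value is not in $\Sigma$, use a fixed point of $\Sigma$ instead. Then $a$ is progressive and is a density of $\langle B\rangle$ under every $P\in\mathcal P$. Also $a_{t+s}(\omega\otimes_t\omega')=a_s(\omega')$ for $s>0$.

### 2.2 Spaces

Write $|z|_\gamma=(z^\top\gamma z)^{1/2}$ and $\chi_N(x)=(-N)\vee(x\wedge N)$. Set
$$U_t^*=\sup_{s\le t}|U_s|,\qquad \rho_t(Z)=\Big(\int_0^t|Z_s|_{a_s}^2ds\Big)^{1/2},\qquad I(\ell)=\int_0^T|\ell_s|\,ds,$$
and abbreviate $U^*=U_T^*$, $\rho=\rho_T$. We use the usual spaces [5, 10].

* $Lip(\Omega_t)$ consists of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Its closure under $\|\cdot\|_p$ is $L_G^p(\Omega_t)$, and $L_G^p=L_G^p(\Omega_T)$.
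* $M^0$ consists of the step processes $\sum_i\zeta_i1_{[t_i,t_{i+1})}$ with the components of $\zeta_i$ in $Lip(\Omega_{t_i})$. The completion of the $\mathbb R^d$-valued ones under $\|\rho(\cdot)\|_p$ is $H_G^p$.
* $S_G^p$ is the completion, under $\|U^*\|_p$, of the processes $h(t,B_{t_1\wedge t},\dots,B_{t_n\wedge t})$ with $h$ bounded and Lipschitz.

We always take progressive versions. These are obtained from rapidly convergent subsequences, after projecting onto the range of $a_t$ in the case of $H_G^p$. We record three elementary facts.

**(E1)** If $X\in L_G^1$, then $P\mapsto E_P[X]$ is weakly continuous on $\mathcal P$.

**(E2)** If $U\in S_G^p$, then $U_t\in L_G^p(\Omega_t)$. Its left-endpoint step approximations $U^\pi$ satisfy $\|(U-U^\pi)^*\|_p\to0$ as the mesh of $\pi$ tends to zero.

**(E3)** A bounded adapted process that is jointly continuous in $(t,\omega)$ belongs to every $S_G^p$. If $Z\in H_G^p$, then $Z\cdot B=\int_0^\cdot Z\,dB$ belongs to $S_G^p$ and is the Itô integral under each $P$.

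The first two follow by density. The third follows from tightness and Stone–Weierstrass on compact sets of pairs $(t,\omega_{\cdot\wedge t})$, and then from the Burkholder–Davis–Gundy (BDG) inequality.

Define the Choquet moment by
$$[X]_p^p=\int_0^\infty pu^{p-1}c(|X|>u)\,du.$$
Then $\|X\|_p\le[X]_p\le C_{p,q}\|X\|_q$ for $q>p$, and $[X+X']_p\le2[X]_p+2[X']_p$. Dominated convergence in $u$ gives
$$|X_n|\le X,\quad [X]_p<\infty,\quad \|X_n\|_1\to0\quad\Longrightarrow\quad[X_n]_p\to0.\tag{4}$$

### 2.3 Data and solutions

Call a process *elementary* if it is a finite sum $\sum_j\eta^j_t\phi_j(a_t)$ with scalar $\eta^j\in M^0$ and $\phi_j\in C(\Sigma)$. Let $\mathcal A$ be the closure of these processes under $\|I(\cdot)\|_1$. Let $\mathcal A_0$ be the closure of those with all $\phi_j$ affine. We assume:

**(H1)** $\xi\in L_G^1$, and $F(\cdot,y,z)$ is progressive and belongs to $\mathcal A$ for each $(y,z)\in\mathbb R\times\mathbb R^d$.

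**(H2)** $|F(t,y,z)-F(t,y',z')|\le L(|y-y'|+|z-z'|_{a_t})$.

Condition (H2) is the Lipschitz condition used for second order BSDEs [11, 13]. For example, $F=f(y,a_t^{1/2}z)$ is allowed for any Lipschitz $f$. Put
$$F^0=F(\cdot,0,0),\qquad \Xi=|\xi|+I(F^0).$$

For $p>1$, an **$L^p$-solution** is a triple satisfying (1) q.s. such that:

* $Y\in S_G^p$ and $Z\in H_G^p$;
* $K$ is adapted, continuous and nonincreasing, with $K_0=0$ and $\|K_T\|_p<\infty$;
* $\hat E_t[K_T]=K_t$ q.s. for every $t$.

If also $K_t\in L_G^p(\Omega_t)$ for all $t$, this is a solution in the sense of [5, 6].

### 2.4 Results

**Theorem 1.** *Let $G$ be arbitrary, let $p>1$, and assume (H1) and (H2).*

*(a) If $[\Xi]_p<\infty$, then (1) has a unique $L^p$-solution. The variable $R=Y^*+\rho(Z)+|K_T|$ satisfies $[R]_p\le C[\Xi]_p$.*

*(b) If in addition $F(\cdot,y,z)\in\mathcal A_0$ for all $(y,z)$, then $K_t\in L_G^p(\Omega_t)$ for all $t$.*

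*(c) If only $\|\Xi\|_p<\infty$, there is a unique triple that is an $L^q$-solution for all $q\in(1,p)$. It satisfies $c(R>\lambda)\le C\lambda^{-p}\|\Xi\|_p^p$ for all $\lambda>0$.*

*The constants depend only on $p,L,T$, and not on $G$ or $d$.*

This contains the theorem of [5]. There $\Sigma$ is given by (2), and
$$F=f(t,y,z')+\sum_{i,j\le d'}g_{ij}(t,y,z')a_t^{ij}+\sum_{l>d'}g_l(t,y,z',z_l)a_t^{ll}.$$
Condition (H2) holds because $|z'|\le C|z|_\gamma$ and $\gamma^{ll}|z_l|\le\bar\sigma_l|z|_\gamma$. The hypotheses of [5] give $F(\cdot,y,z)\in\mathcal A_0$ and $\|\Xi\|_{\bar p}<\infty$. Their componentwise norm on $Z$ is equivalent to ours.

When $F=0$, formula (3) shows that any solution has $Y_t=\hat E_t[\xi]$. Thus Theorem 1 gives the $G$-martingale representation $\hat E_t[\xi]=\hat E[\xi]+(Z\cdot B)_t+K_t$ for every $G$.

**Theorem 2.** *Suppose $\Sigma$ has more than one point, and let $p>1$. Let $\Phi$ be continuous and strictly increasing on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(u)\ge u^p$. The following are equivalent.*

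*(i) $\int_1^\infty u^{p-1}/\Phi(u)\,du<\infty$.*

*(ii) Equation (1) has an $L^p$-solution whenever (H1) and (H2) hold and $\hat E[\Phi(\Xi)]<\infty$.*

*If (i) fails, there are $0\le\xi\in L_G^p$ and times $s_k$ such that*
$$\hat E[\Phi(\xi)]\le1,\qquad \hat E\Big[\sup_k\big(\hat E_{s_k}[\xi]\big)^p\Big]=\infty.$$

So $L^p\log^\alpha L$ data suffice exactly when $\alpha>1$. Taking $\Phi(u)=u^p$ disproves Doob's $L^p$ inequality for every nonlinear $G$. That inequality is asserted in the preprint [9, Theorem 7]. The proof there chooses measures depending on a level $\lambda$, and then treats them as fixed when integrating in $\lambda$.

**Theorem 3.** *Suppose $\Sigma$ contains a positive definite matrix. Let $F=b(a_t)\cdot z$, with $b:\Sigma\to\mathbb R^d$ continuous. Suppose no $L$ satisfies $|b(\gamma)\cdot z|\le L|z|_\gamma$ for all $\gamma\in\Sigma$ and all $z$. Then there is $\xi\in\bigcap_qL_G^q$ for which (1) has no $L^p$-solution for any $p>1$.*

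This extends the one-dimensional Example 3.12 of [5].

## 3. Estimates

Under a single law $P$, stochastic calculus is done in the usual augmentation of $(\mathcal F_t)$. The first lemma combines the weak-type argument of [12] with Marcinkiewicz truncation.

**Lemma 4.** *Let $U$ be adapted and q.s. continuous, let $X\ge0$ be Borel, and let $r\ge1$. Suppose $|U_t|\le\hat E_t[X^r]^{1/r}$ q.s. for each $t$. Then*
$$c(U^*>2\lambda)\le r\lambda^{-r}\int_\lambda^\infty u^{r-1}c(X>u)\,du.\tag{5}$$
*Consequently $[U^*]_p\le C_{p,r}[X]_p$ for $p>r$.*

*Proof.* Put $X_\lambda=((X-\lambda)^+)^r$. By Minkowski's inequality, $|U_t|\le\lambda+\hat E_t[X_\lambda]^{1/r}$. Fix a finite grid of times. Let $A$ be the event that $|U|>2\lambda$ at some grid time. Let $\tau$ be the first such time, with $\tau=T$ off $A$. By (F2),
$$\lambda^rc(A)\le\hat E[\hat E_\tau[X_\lambda]]=\hat E[X_\lambda]\le\int_\lambda^\infty ru^{r-1}c(X>u)\,du.$$
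Since $c$ is continuous from below, refining the grid gives (5). For the last claim, multiply by $\lambda^{p-1}$ and apply Tonelli's theorem. ∎

The next lemma uses linearisation, as in [13].

**Lemma 5.** *Assume (H2). Let $(Y,Z,K)$ and $(Y',Z',K')$ be $L^p$-solutions for the data $(\xi,F+e)$ and $(\xi',F+e')$, where $e,e'$ are progressive processes. Put $\Delta=|\xi-\xi'|+I(e-e')$. If $r>1$ and $\|\Delta\|_r<\infty$, then*
$$|Y_t-Y_t'|\le C(r,L,T)\,\hat E_t[\Delta^r]^{1/r}\quad\text{q.s.}$$

*Proof.* Write $\delta Y=Y-Y'$, and similarly for the other quantities. By (H2),
$$F(\cdot,Y,Z)-F(\cdot,Y',Z')=\alpha\,\delta Y+\theta^\top a\,\delta Z,\qquad |\alpha|\le L,\quad|\theta|_a\le L.$$
Here $\alpha$ is the difference quotient in $y$, and $\theta=(F(\cdot,Y',Z)-F(\cdot,Y',Z'))\,\delta Z/|\delta Z|_a^2$, with $0/0=0$.

Fix $t$, $P\in\mathcal P$ and $Q\in\mathcal P(t,P)$. Under $Q$, solve $d\Gamma=\Gamma(\alpha\,ds+\theta\,dB)$ on $[t,T]$ with $\Gamma_t=1$. Then $\Gamma>0$, and $\bar\Gamma=\sup_{[t,T]}\Gamma$ satisfies $E_Q[\bar\Gamma^k\mid\mathcal F_t]\le C(k,L,T)$ for every $k\geq1$.

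Apply Itô's formula to $\Gamma\,\delta Y$. The stochastic integral is a martingale by the BDG and Hölder inequalities. With $\kappa=K_t-K_T\ge0$, we obtain
$$\delta Y_t=E_Q\Big[\Gamma_T\delta\xi+\int_t^T\Gamma\,(\delta e\,ds-dK+dK')\,\Big|\,\mathcal F_t\Big]\le E_Q[\bar\Gamma\Delta+\bar\Gamma\kappa\mid\mathcal F_t].$$
For $m\ge1$ we have $\bar\Gamma\le m+\bar\Gamma^2/m$. Hölder's inequality and (3) therefore give
$$\delta Y_t\le C\hat E_t[\Delta^r]^{1/r}+mE_Q[\kappa\mid\mathcal F_t]+C'm^{-1}\hat E_t[\kappa^p]^{1/p},$$
with $C=C(r,L,T)$ and $C'=C'(p,L,T)$. This holds $P$-a.s., since $P=Q$ on $\mathcal F_t$.

By (3), the essential infimum over $Q$ of $E_Q[\kappa\mid\mathcal F_t]$ is zero. Also $\hat E_t[\kappa^p]<\infty$ q.s., by the tower property. Take the essential infimum and then let $m\to\infty$. Exchanging the two solutions completes the proof. ∎

We also need a stopped form of the standard energy estimate (compare [6]).

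**Lemma 6.** *Fix $P\in\mathcal P$, $q>1$ and a stopping time $\tau\le T$. Write $\|\cdot\|$ for the $L^q(P)$ norm. Suppose $dU=-\ell\,ds+\zeta\,dB+dD$, where $D$ is adapted, continuous and of finite variation, and $|\ell|\le L(|U|+|\zeta|_a)$. Then*
$$\|\rho_\tau(\zeta)\|^2\le C\|U_\tau^*\|\big(\|U_\tau^*\|+\|\operatorname{Var}_{[0,\tau]}D\|\big).\tag{6}$$
*Under (H2), every solution of (1) satisfies*
$$\|\rho_\tau(Z)\|+\|K_\tau\|\le C\|W_\tau\|,\qquad W_t:=Y_t^*+\int_0^t|F_s^0|\,ds.\tag{7}$$
*Here $C=C(q,L,T)$.*

*Proof.* By localisation we may assume that $\rho_\tau(\zeta)$ is bounded. Itô's formula for $U^2$ gives
$$\rho_\tau(\zeta)^2\le CU_\tau^*\big(U_\tau^*+\rho_\tau(\zeta)+\operatorname{Var}_{[0,\tau]}D\big)+2\Big|\int_0^\tau U\zeta\,dB\Big|.$$
Let $x,u,v$ be the $q$-th moments of $\rho_\tau(\zeta)$, $U_\tau^*$ and $\operatorname{Var}_{[0,\tau]}D$. Raise the inequality to the power $q/2$ and use BDG and Cauchy–Schwarz. This gives $x\le C(u+\sqrt{ux}+\sqrt{uv})$, which implies (6).

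For (7), take $U=Y$ and $D=K-\int_0^\cdot F^0ds$, and localise in the same way. The equation and BDG give $\|K_\tau\|\le C(\|W_\tau\|+\|\rho_\tau(Z)\|)$. Insert this into (6) and use Young's inequality. ∎

**Uniqueness and the estimates in Theorem 1.** Lemma 5 gives uniqueness of $Y$. Uniqueness of the semimartingale decomposition under each $P$ then gives that of $Z$ and $K$.

The zero triple solves the equation with data $(0,F-F^0)$. So for $1<r<p$, Lemma 5 shows that (5) holds with $U=Y/C$ and $X=\Xi$.

Next fix $q>p$ and $\lambda>0$. If $|Y_0|\le\lambda$, apply (7) at $\tau=\inf\{t:W_t>\lambda\}\wedge T$. Since $W_\tau\le W_T\wedge\lambda$, we get
$$P(\rho(Z)+|K_T|>\lambda)\le P(W_T>\lambda)+C\lambda^{-q}E_P[(W_T\wedge\lambda)^q].$$
If $|Y_0|>\lambda$, this inequality is trivial. Hence
$$c(\rho(Z)+|K_T|>\lambda)\le C\lambda^{-q}\int_0^\lambda u^{q-1}c(Y^*+\Xi>u)\,du.\tag{8}$$
Integrating (5) and (8) against $\lambda^{p-1}d\lambda$ gives $[R]_p\le C[\Xi]_p$. Inserting $c(\Xi>u)\le u^{-p}\|\Xi\|_p^p$ into (5), and the result into (8), gives the bound in (c).

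These estimates reduce existence to the construction of approximate solutions.

**Lemma 7.** *Assume (H2) and $[\Xi]_p<\infty$. Suppose that the data $(\xi^n,F+e^n)$ have $L^p$-solutions $(Y^n,Z^n,K^n)$, and that $[\,|\xi^n-\xi|+I(e^n)\,]_p\to0$. Then $(\xi,F)$ has an $L^p$-solution.*

*Proof.* By Lemmas 4 and 5, $Y^n$ converges in $S_G^p$ to some $Y$, and $Y_T=\xi$. By (7), $\|K_T^n\|_p$ is bounded for large $n$. Apply (6) with
$$U=Y^n-Y^m,\qquad D=K^n-K^m-\int_0^\cdot(e^n-e^m)\,ds,$$
and take the supremum over $P$. This shows that $Z^n$ converges in $H_G^p$ to some $Z$. Define
$$K_t=Y_t-Y_0+\int_0^tF(s,Y_s,Z_s)\,ds-(Z\cdot B)_t.\tag{9}$$
Then $\|(K^n-K)^*\|_p\to0$, so $K$ is nonincreasing. The identity $\hat E_t[K^n_T]=K^n_t$ passes to the limit, because $\hat E_t$ is a contraction for $\|\cdot\|_1$. ∎

## 4. Construction of the integrand

The next proposition is the main step. Its first part is the classical optional decomposition argument [3], used for nondominated families in [7]. The rest is a minimax argument in the manner of [4]. It was observed in [5] that the minimax theorem cannot be applied to a family of elliptic regularisations, which is not compact. We apply it to $\mathcal P$ itself. This is possible because the approximation error turns out to be weakly continuous in $P$.

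**Proposition 8.** *Let $Y\in\bigcap_qS_G^q$ be bounded, and let $\ell$ be bounded and progressive. Suppose $X=Y+\int_0^\cdot\ell\,ds$ is a supermartingale under every $P\in\mathcal P$. Then there is $Z\in\bigcap_pH_G^p$ such that $X-Z\cdot B$ is q.s. nonincreasing.*

*Proof.* **Step 1: a single law.** Under $P$, the Doob–Meyer and Kunita–Watanabe decompositions give
$$X=X_0+Z^P\cdot B+M-A^P.$$
Here $A^P$ is continuous and nondecreasing, $M$ is a continuous martingale orthogonal to $B$, and both start at zero. The energy inequality gives $E_P[(A_T^P)^k]\le k!\,(2\sup|X|)^k$. By BDG, every moment of $A_T^P$ and of $\rho(Z^P)$ is therefore bounded uniformly in $P$.

We claim that $M=0$. Let $\tau=\inf\{t:\langle M\rangle_t\ge1\}\wedge T$, and define $Q\sim P$ by
$$dQ/dP=\exp\big(nM_\tau-\tfrac12n^2\langle M\rangle_\tau\big).$$
By Girsanov's theorem, $B$ remains a martingale with the same bracket, so $Q\in\mathcal P$. Under $Q$ the finite-variation part of $X$ is $n\langle M\rangle_{\cdot\wedge\tau}-A^P$, and it must be nonincreasing. Thus $n\langle M\rangle_\tau\le A_T^P$ for all $n$, which proves the claim.

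Fix $p\ge2$. For $\eta\in M^0$ put
$$J(\eta,P)=E_P[\rho(Z^P-\eta)^p].$$
This is convex in $\eta$, and
$$\inf_{\eta\in M^0}J(\eta,P)=0\quad\text{for each }P.\tag{10}$$
Indeed, $Z^P1_{\{|Z^P|\le n\}}$ approximates $Z^P$ by dominated convergence. Bounded predictable processes are in turn limits of elements of $M^0$ in $L^p(P\otimes dt)$.

**Step 2: $J(\eta,\cdot)$ is affine and weakly continuous.** The process $U=Y-\eta\cdot B$ belongs to every $S_G^q$ and does not depend on $P$. Under $P$, its bracket at time $T$ is $\rho(Z^P-\eta)^2$. For a partition $\pi=(t_i)$, put $v_\pi=\sum_i(U_{t_{i+1}}-U_{t_i})^2$. Itô's formula gives
$$v_\pi-\rho(Z^P-\eta)^2=2\int_0^T(U-U^\pi)\,dU\quad P\text{-a.s.}$$
By BDG and Hölder, the $L^p(P)$ norm of the right side is at most
$$C\,\|(U-U^\pi)^*\|_{2p}\;\big\|\rho(Z^P-\eta)+A_T^P+I(\ell)\big\|_{L^{2p}(P)}.$$
By (E2) and Step 1, this tends to zero with the mesh, uniformly in $P$. Hence $E_P[v_\pi^{p/2}]\to J(\eta,P)$ uniformly on $\mathcal P$. Since $v_\pi^{p/2}\in L_G^1$, each map $P\mapsto E_P[v_\pi^{p/2}]$ is affine and, by (E1), continuous. The same is then true of the limit.

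**Step 3: minimax.** Fix $\varepsilon>0$. By (10), Step 2 and compactness, there are $\eta_1,\dots,\eta_m\in M^0$ such that $\min_iJ(\eta_i,P)<\varepsilon$ for every $P$. The set
$$\{(J(\eta_i,P))_{i\le m}:P\in\mathcal P\}\subset\mathbb R^m$$
is compact, convex and disjoint from $[\varepsilon,\infty)^m$. Separating these two sets gives weights $w_i\ge0$ with $\sum w_i=1$ and $\sum w_iJ(\eta_i,P)<\varepsilon$ for all $P$. By convexity, $\eta=\sum w_i\eta_i$ satisfies $\sup_PJ(\eta,P)\le\varepsilon$.

Taking $\varepsilon=1/n$ gives a Cauchy sequence in $H_G^p$. Its limit $Z$ satisfies $\rho(Z-Z^P)=0$ $P$-a.s. for every $P$. In particular $Z$ does not depend on $p$, and $X-Z\cdot B=X_0-A^P$ under each $P$. ∎

## 5. Existence

**Lemma 9.** *(i) If $\ell\in\mathcal A$, then $\chi_N(\ell)$ is a limit in $\mathcal A$ of elementary processes bounded by $N+1$.*

*(ii) Under (H1) and (H2), $F(\cdot,Y,Z)\in\mathcal A$ for all $Y\in S_G^1$ and $Z\in H_G^1$. If every $F(\cdot,y,z)$ lies in $\mathcal A_0$, then so does $F(\cdot,Y,Z)$.*

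*Proof.* (i) Since $\chi_N$ is Lipschitz, we may assume $\ell$ is elementary. Elementary processes are bounded and form an algebra. So it suffices to approximate $\chi_N$ uniformly by polynomials on the range of $\ell$.

(ii) By (H2) and (E2), we may assume $Y,Z\in M^0$. Cover their bounded joint range by finitely many $\varepsilon$-balls with centres $(y_i,z_i)$, and take a subordinate Lipschitz partition of unity $(\psi_i)$. Then $\sum_i\psi_i(Y,Z)F(\cdot,y_i,z_i)$ is within $C\varepsilon$ of $F(\cdot,Y,Z)$. This proves the claim, since $\mathcal A$ and $\mathcal A_0$ are stable under multiplication by $M^0$. ∎

**Lemma 10.** *Let $\xi\in L_G^1$ and $\ell\in\mathcal A$ be bounded. Then (1) with $F=\ell$ has a solution that is an $L^p$-solution for every $p>1$, and*
$$Y_t=\hat E_t\Big[\xi+\int_t^T\ell_s\,ds\Big].\tag{11}$$

*Proof.* First let $\xi\in Lip(\Omega_T)$ and $\ell=\sum_j\eta^j\phi_j(a)$ be elementary. Then (11) reads
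$$Y_t(\omega)=\sup_PE_P\Big[\xi(\omega\otimes_tB)+\sum_j\int_0^{T-t}\eta^j_{t+s}(\omega\otimes_tB)\,\phi_j(a_s)\,ds\Big].$$
Put $h=|t-t'|$. The functions $\eta^j_{t+s}$ and $\eta^j_{t'+s}$ on $\Omega$ are bounded and Lipschitz, and they coincide except for $s$ in a set of measure $O(h)$. Therefore
$$|Y_t(\omega)-Y_{t'}(\omega')|\le C\Big(\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge t'}\|_\infty+h+\hat E\Big[\sup_{|r-s|\le h}|B_r-B_s|\Big]\Big).$$
The last term tends to zero with $h$, by BDG and Kolmogorov's criterion. By (E3), $Y\in\bigcap_pS_G^p$.

In general, Lemma 9(i) and truncation give uniformly bounded $\xi^n,\ell^n$ of the above form with $\|\,|\xi^n-\xi|+I(\ell^n-\ell)\|_1\to0$. The corresponding processes satisfy
$$|Y_t^n-Y_t^m|\le\hat E_t[\,|\xi^n-\xi^m|+I(\ell^n-\ell^m)\,].$$
By Lemma 4 and (4), they converge in every $S_G^p$. The limit $Y$ is a bounded version of (11).

Put $X_t=Y_t+\int_0^t\ell\,ds=\hat E_t[X_T]$. By (F2), $X$ is a supermartingale under each $P$. Take $Z$ from Proposition 8 and set $K=X-X_0-Z\cdot B$. Since $Z\cdot B$ is a martingale under every law in $\mathcal P$, formula (3) gives $\hat E_t[K_T]=K_t$. ∎

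### Proof of Theorem 1

Uniqueness and the estimates were proved in Section 3. We prove existence in three steps.

**Step 1: $|\xi|\le N$ and $|F|\le N$.** Let $h=T/n$ and $t_i=ih$. We construct an approximate solution backwards from $Y_T=\xi$. Given a bounded $Y_{t_{i+1}}\in L_G^1(\Omega_{t_{i+1}})$, solve two equations on $[t_i,t_{i+1}]$ with this same terminal value:

* let $(y,z,k)$ be the solution with generator $0$;
* let $(Y,Z,K)$ be the solution with generator $\ell_s=F(s,y_s,z_s)$.

Both exist by Lemmas 9 and 10, on extending the generator by zero outside the interval and restricting the solution. Since $K$ is nonincreasing, the restriction satisfies $\hat E_t[K_{t_{i+1}}-K_t]=0$.

Paste together the pieces of $Y$, of $Z$, and of the increments of $K$. The tower property gives $\hat E_t[K_T]=K_t$. Thus, for every $p$, we obtain an $L^p$-solution for the data $(\xi,F+e^n)$, where
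$$e^n=F(\cdot,y,z)-F(\cdot,Y,Z).$$

We now show that $e^n$ is small. By (11), $|Y|\le N(1+T)$. On each interval the difference $D=Y-y$ satisfies $|D|\le Nh$, $D_{t_{i+1}}=0$, and
$$dD=-\ell\,ds+(Z-z)\,dB+dK-dk.$$
Fix $P$, and let $\Delta_i$ denote the increment over $[t_i,t_{i+1}]$. Both $K$ and $k$ are nonincreasing, so taking expectations in the last display gives
$$E_P|\Delta_ik|\le E_P|\Delta_iK|+2Nh.$$
Itô's formula for $D^2$ then yields
$$E_P\int_{t_i}^{t_{i+1}}|Z-z|_a^2\,ds\le2Nh\big(Nh+E_P|\Delta_iK|+E_P|\Delta_ik|\big)\le2Nh\big(3Nh+2E_P|\Delta_iK|\big).$$
Moreover,
$$\sum_iE_P|\Delta_iK|=E_P[-K_T]=E_P\Big[Y_0-\xi-\int_0^T\ell\,ds\Big]\le2N(1+T).$$
Summing over $i$ gives $\|\rho(Z-z)\|_2^2\le Ch$, with $C$ independent of $n$. By (H2), $\|I(e^n)\|_1\le C\sqrt h$. Since $I(e^n)\le2NT$, property (4) gives $[I(e^n)]_p\to0$. Lemma 7 now yields an $L^p$-solution for every $p>1$. By uniqueness it does not depend on $p$.

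**Step 2: $\xi$ and $F^0$ bounded.** By Lemma 9(i), Step 1 applies to the generator $\chi_N\circ F$. Let $(Y^N,Z^N,K^N)$ be the solution. By Section 3, $\|(Y^N)^*+\rho(Z^N)\|_q$ is bounded in $N$ for each $q$. This triple solves the equation for $(\xi,F+e^N)$, where $e^N=(\chi_N\circ F-F)(\cdot,Y^N,Z^N)$. Since $|\chi_N(x)-x|\le x^2/N$,
$$I(e^N)\le \frac CN\big(1+(Y^N)^*+\rho(Z^N)\big)^2.$$
Hence $[I(e^N)]_p\to0$ for every $p$, and Lemma 7 applies.

**Step 3: $[\Xi]_p<\infty$.** Put $\xi^N=\chi_N(\xi)$ and $e^N=\chi_N(F^0)-F^0$. Step 2 applies to $(\xi^N,F+e^N)$. The error $|\xi^N-\xi|+I(e^N)$ is at most $\Xi$. It tends to zero in $\|\cdot\|_1$, because $\xi$ and $F^0$ are limits of bounded elements in $L_G^1$ and $\mathcal A$ respectively. By (4) and Lemma 7, an $L^p$-solution exists. This proves (a).

Existence in (c) follows, since $\|\Xi\|_p<\infty$ implies $[\Xi]_q<\infty$ for $q<p$.

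For (b), recall that the entries of $\langle B\rangle_t$ lie in $L_G^1(\Omega_t)$. Hence $\int_0^t\ell\,ds\in L_G^1(\Omega_t)$ for every $\ell\in\mathcal A_0$. By Lemma 9(ii) and (9), $K_t\in L_G^1(\Omega_t)$. Its truncations then lie in $L_G^p(\Omega_t)$, and
$$\|K_t-\chi_N(K_t)\|_p^p\le\int_N^\infty pu^{p-1}c(R>u)\,du\longrightarrow0.\qquad∎$$

## 6. Sharpness

### Proof of Theorem 2

If (i) holds, the bound $c(\Xi>u)\le\hat E[\Phi(\Xi)]/\Phi(u)$ gives $[\Xi]_p<\infty$. Then (ii) follows from Theorem 1.

Suppose (i) fails. We construct a payoff in which lowering the volatility acts as a decision to stop a martingale and collect its value.

Since $\Sigma$ is not a single point, there is a vector $v$ for which $v^\top\gamma v$ is not constant on $\Sigma$. Let $\beta_-<\beta_+$ be its minimum and maximum, attained at $\gamma_-$ and $\gamma_+$. Put $X=v^\top B$. Let $P_+$ be the law of Brownian motion with covariance $\gamma_+$.

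Choose $0=t_0<s_1<t_1<s_2<\dots<T$, and put $\lambda_k=(\beta_+(s_k-t_{k-1}))^{-1/2}$. Define
$$D_k=1+\tfrac12\sin\big(\lambda_k(X_{s_k}-X_{t_{k-1}})\big)\exp\Big(\tfrac12\lambda_k^2(\langle X\rangle_{s_k}-\langle X\rangle_{t_{k-1}})-\tfrac12\Big),$$
$$\theta_k=\frac{\beta_+(t_k-s_k)-(\langle X\rangle_{t_k}-\langle X\rangle_{s_k})}{(\beta_+-\beta_-)(t_k-s_k)}.$$
These variables belong to $L_G^1$, with $D_k\in[\frac12,\frac32]$ and $\theta_k\in[0,1]$. By Itô's formula, $E_P[D_k\mid\mathcal F_{t_{k-1}}]=1$ for every $P\in\mathcal P$. Put
$$M_k=\prod_{j\le k}D_j,\qquad \mu_k=\prod_{j\le k}(1-\theta_j),\qquad w_k=\mu_{k-1}-\mu_k\ge0,$$
with $M_0=\mu_0=1$. Since $\mu_{k-1}M_{k-1}$ is $\mathcal F_{t_{k-1}}$-measurable,
$$E_P[w_kM_k]=E_P[\mu_{k-1}M_{k-1}]-E_P[\mu_kM_k].$$
Summing over $k$ gives
$$\hat E\Big[\sum_kw_kM_k\Big]\le1.\tag{12}$$

Under $P_+$, the $D_k$ are i.i.d. and nonconstant with mean one. So $E_{P_+}[\log D_1]<0$ and $M_k\to0$ a.s. For $x\ge1$, the martingale $M$ stopped when it first exceeds $x$ is bounded by $3x/2$. It follows that
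$$P_+\Big(\sup_kM_k>x\Big)\ge\frac2{3x}.$$
Since (i) fails, for every integer $m\ge1$ we have
$$E_{P_+}\Big[\sup_{k\ge1}\Phi^{-1}(M_k/m)^p\Big]\ge\frac{2p}{3m}\int_1^\infty\frac{u^{p-1}}{\Phi(u)}\,du=\infty.$$
Choose $0=n_0<n_1<\cdots$ such that this expectation, with $k$ restricted to $k\le n_m$, is at least $m$. Set $\varepsilon_k=1/m$ for $n_{m-1}<k\le n_m$. Then $\varepsilon_k\downarrow0$ and
$$E_{P_+}\Big[\sup_k\Phi^{-1}(\varepsilon_kM_k)^p\Big]=\infty.\tag{13}$$

Now define
$$V=\sum_k\varepsilon_kw_kM_k,\qquad \xi=\Phi^{-1}(V).$$
By (12), the tail of the series beyond $k=n$ has $\|\cdot\|_1$-norm at most $\varepsilon_n$. Thus $V\in L_G^1$ and $\hat E[\Phi(\xi)]\le1$. The variable $\Phi^{-1}(V\wedge N)$ is a bounded uniformly continuous function of $V$, so it lies in $L_G^p$. Since $\xi^p\le V$,
$$\|\xi-\Phi^{-1}(V\wedge N)\|_p^p\le\hat E[V1_{\{V>N\}}]\le2\hat E[(V-N/2)^+]\longrightarrow0.$$
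Hence $\xi\in L_G^p$.

Let $Q_k\in\mathcal P(s_k,P_+)$ be the Gaussian law with $a=\gamma_+$ up to time $s_k$ and $a=\gamma_-$ afterwards. Under $Q_k$ we have $\theta_j=0$ for $j<k$ and $\theta_k=1$. So $V=\varepsilon_kM_k$, which is $\mathcal F_{s_k}$-measurable. By (3),
$$\hat E_{s_k}[\xi]\ge\Phi^{-1}(\varepsilon_kM_k)\quad P_+\text{-a.s.}$$
Together with (13), this proves the last assertion of the theorem. An $L^p$-solution for $(\xi,0)$ would have $Y_t=\hat E_t[\xi]$ and $\|Y^*\|_p<\infty$. So none exists, and (ii) fails. ∎

### Proof of Theorem 3

By convexity, the positive definite matrices are dense in $\Sigma$. Since $b$ is continuous, there are positive definite $\gamma_n\in\Sigma$ and vectors $z_n$ with
$$|z_n|_{\gamma_n}=1,\qquad b(\gamma_n)\cdot z_n\ge4^n.$$
Put $X^n=z_n^\top B$. Choose a Lipschitz function $\psi$ on $[0,\infty)$ with $1_{[0,T]}\le\psi\le1_{[0,2T]}$, and set
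$$\xi_n=(X_T^n)^+\,\psi(\langle X^n\rangle_T)\in\bigcap_qL_G^q.$$
Apply BDG to $X^n$ stopped when its bracket first exceeds $2T$. This gives $\sup_n\|\xi_n\|_q<\infty$ for every $q$. Hence $\xi=\sum_n2^{-n}\xi_n$ belongs to every $L_G^q$.

Suppose $(Y,Z,K)$ is an $L^p$-solution for some $p>1$. Let $P_n$ be the law of Brownian motion with covariance $\gamma_n$. Let $Q_n\sim P_n$ be the law under which $\tilde B_t=B_t-b(\gamma_n)t$ is such a Brownian motion. Its density has moments of all orders under $P_n$. Therefore $\rho(Z)\in L^1(Q_n)$, and $Z\cdot\tilde B$ is a $Q_n$-martingale.

Under $Q_n$, equation (1) gives $\xi\le Y_0+(Z\cdot\tilde B)_T$, and we have $\langle X^n\rangle_T=T$. Consequently
$$Y_0\ge E_{Q_n}[\xi]\ge2^{-n}E_{Q_n}[X_T^n]\ge2^nT$$
for every $n$. This is impossible, since $Y_0$ is a real number. ∎
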